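\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}

\title{Weighted spherical designs with few points\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Delsarte--Goethals--Seidel bound, a spherical $t$-design in $\R^n$ with positive weights has at least $c_t\,n^{\lfloor t/2\rfloor}$ points. For fixed $t$ the known constructions need $n^{t-O(1)}$ points, as a count of parameters predicts. We prove that $n^{2t/3+O(1)}$ points suffice, and we lower the known exponent for every $t\ge6$. In particular, for even $p$ the space $\ell_2^n$ embeds isometrically in $\ell_p^N$ with $N\le C_p\,(n\log n)^{2p/3+4}$.
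\end{abstract}

\section{Introduction}

Let $p_1,\ldots,p_N$ be points of the unit sphere $\Sp^{n-1}\subset\R^n$, and let $w_1,\ldots,w_N$ be positive numbers with sum $1$. The Gegenbauer polynomials $G_r^{(n)}$ are positive definite by Schoenberg's theorem \cite{Scho}, and so
$$
\sum_{i=1}^N\sum_{j=1}^N w_iw_j\,G_r^{(n)}(\langle p_i,p_j\rangle)\ge0 .
$$
If equality holds for $r=1,\ldots,t$, the configuration is called a {\em weighted spherical $t$-design}, or a positive cubature formula of degree $t$. Equivalently, $\sum_i w_if(p_i)$ is the mean value of $f$ on $\Sp^{n-1}$ for each polynomial $f$ of degree at most $t$. Thus designs are the equality cases of the constraints behind the linear programming method. They also give null vectors for Musin's multivariate constraints \cite{Mus}; see Section 5.

Let $N(n,t)$ be the least number of points in a weighted $t$-design in $\Sp^{n-1}$. We study the following question: {\em for fixed $t$, how fast does $N(n,t)$ grow with the dimension $n$?}

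Adding antipodes shows that $N(n,2k)\le N(n,2k+1)\le 2N(n,2k)$, so it is enough to take $t=2k+1$. The bound of Delsarte, Goethals and Seidel \cite{DGS}, which is valid with weights, and Carath\'eodory's theorem give
$$
2\binom{n+k-1}{k}\le N(n,2k+1)\le 2\binom{n+2k-1}{2k}. \eqno(1.1)
$$
So the exponent of $n$ lies between $k$ and $2k$. The same quantity governs the length of Hilbert's identity, which writes $(v_1^2+\ldots+v_n^2)^k$ as a sum of $2k$-th powers of real linear forms, and the least dimension of an isometric embedding $\ell_2^n\to\ell_{2k}^N$ (see \cite{LV,Mil,Rez}).

For fixed $n$ and $t\to\infty$, the lower bound in $(1.1)$ has the right order by a theorem of Bondarenko, Radchenko and Viazovska \cite{BRV}. The exponential growth rate of the linear programming bound for designs was studied recently by Salmon \cite{Sal}. For fixed $t$, the order $n^k$ is attained when $k\le2$ (see \cite{Kon,Kup,Vic}). Kuperberg \cite{Kup} used BCH codes to obtain positive formulas of degree $2k+1$ with $O(n^k)$ points on the cube, but on the sphere his formulas have $O(n^{2k-1})$ points. Dillon \cite{Dil} reached the order $n^k$ on the sphere with weights of both signs.

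With positive weights and $k\ge3$, the smallest exponent known to us from earlier work is $2k-1$. This is also the exponent given by a count of parameters: $N$ weighted points have about $nN$ degrees of freedom and must satisfy about $n^{2k}/(2k)!$ equations.

We prove that for all $k\ge2$ and $n\ge2$
$$
N(n,2k+1)\le C_k\,\min\Bigl\{\,n^{\lfloor 3k/2\rfloor},\ (n\log n)^{4k/3+4}\,\Bigr\}. \eqno(1.2)
$$
The first exponent is smaller than $2k-1$ for every $k\ge3$. The second bound is our main result. For large $k$ it removes two thirds of the gap between the exponents in $(1.1)$. We do not reach the exponent $k$, and the weights of our spherical designs are not equal.

Sections 2--4 contain the proof of $(1.2)$. Section 2 reduces the problem to the Gaussian measure and collects some facts on random signs. The first bound is proved in Section 3 and the second in Section 4. Section 5 gives applications. Section 6 explains why our method stops at $4/3$.

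\section{Gaussian moments and random signs}

From now on $k\ge2$ is fixed, and $C_k$ denotes a constant that depends only on $k$ and may change from line to line. For functions $f,g$ that are analytic near the origin, we write $f\equiv g$ if their Taylor series agree in all degrees up to $2k+1$.

\medskip
\noindent{\bf 2.1. From the Gaussian measure to the sphere.} The following reduction is standard.

\begin{lemma}
Suppose that a random vector $X$ in $\R^n$ takes at most $N$ values and $\E\,e^{\langle X,v\rangle}\equiv e^{|v|^2/2}$. Then $N(n,2k+1)\le 2N$.
\end{lemma}

\begin{proof}
Let $x_i$ be the nonzero values of $X$, taken with probabilities $\pi_i>0$. Put $p_i=x_i/|x_i|$, and let $w_i$ be proportional to $\pi_i|x_i|^{2k}$ with $\sum w_i=1$. The terms of degree $2k$ give
$$
\sum_i w_i\,\langle p_i,v\rangle^{2k}=c\,|v|^{2k}
$$
for some $c$. Averaging over unit vectors $v$, we see that the right side is the mean value of $\langle x,v\rangle^{2k}$ over $x\in\Sp^{n-1}$. These powers span the forms of degree $2k$ in $x$, so the formula is exact for all such forms. On the sphere they include the forms of smaller even degree. Now share each weight equally between $p_i$ and $-p_i$. Then the formula is exact for the forms of odd degree as well.
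\end{proof}

\noindent{\bf 2.2. Arrays of signs.}

\begin{defn}
A finite multiset $\mathcal C\subset\{-1,1\}^m$ has strength $e$ if $\prod_{j\in I}\eps_j$ has mean zero over $\eps\in\mathcal C$ whenever $1\le|I|\le e$.
\end{defn}

In this case every polynomial of degree at most $e$ has the same mean on $\mathcal C$ as on $\{-1,1\}^m$. The strength is preserved if $\mathcal C$ is multiplied coordinatewise by a fixed vector of signs. We use the duals of the extended BCH codes (see \cite{ABI,Kup}).

\begin{lemma}
For all $m,d\ge1$ there is a multiset $\mathcal C\subset\{-1,1\}^m$ of strength $2d+1$ with $|\mathcal C|\le 2\,(2m)^d$.
\end{lemma}

\begin{proof}
Take a field $F$ of characteristic $2$ with $m\le|F|\le2m$, and label the coordinates by distinct elements $x\in F$. To $(c_0,c_1,\ldots,c_d)\in\mathbb F_2\times F^d$ assign the vector
$$
\eps_x=(-1)^{\,c_0+\tr(c_1x+c_2x^3+\ldots+c_dx^{2d-1})}.
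$$
The mean of $\prod_{x\in I}\eps_x$ is zero unless $|I|$ is even and $\sum_{x\in I}x^j=0$ for all odd $j<2d$. In that case, by squaring, $\sum_{x\in I}x^j=0$ for $j=0,1,\ldots,2d$. For $1\le|I|\le2d+1$ this is impossible, because a Vandermonde matrix is nonsingular.
\end{proof}

We also need Bonami's inequality \cite{Bon}, \cite[Theorem 9.21]{OD}: {\em if $f$ is a real polynomial of degree at most $d$ on $\{-1,1\}^m$ and $p\ge2$, then}
$$
\|f\|_p\le(p-1)^{d/2}\,\|f\|_2 , \eqno(2.1)
$$
{\em where the norms refer to the uniform probability measure.}

\medskip
\noindent{\bf 2.3. Sums of signs.}
Write $\log\cosh z=\sum_{r\ge1}\alpha_rz^{2r}$. Here $\alpha_1=1/2$, and the Taylor series of $\tanh z$ shows that $(-1)^{r-1}\alpha_r>0$ for all $r$. For a finite real sequence $b=(b_l)$ and independent uniform signs $\eps_l$ put
$$
L_b(z):=\log\E\,e^{z\sum_l b_l\eps_l}=\sum_l\log\cosh(b_lz)
=\sum_{r\ge1}\Bigl(\alpha_r\sum_l b_l^{2r}\Bigr)z^{2r}.
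$$

\begin{lemma}
Let $b=(b_1,\ldots,b_k)$ have distinct positive entries.

\noindent{\rm(i)} The map $\R^k\to\R^k$ that sends a sequence $b'$ to the coefficients of $z^2,z^4,\ldots,z^{2k}$ in $L_{b'}$ is a local diffeomorphism at $b$.

\noindent{\rm(ii)} For each odd polynomial $P$ of degree less than $2k$ there is $\gamma\in\R^k$ with
$$
\sum_{l=1}^k\gamma_l\tanh(b_lz)=P(z)+O(z^{2k+1}).
$$
\end{lemma}

\begin{proof}
The Jacobi matrix in (i) and the matrix of the linear system in (ii) are both equal to $\bigl(2r\alpha_r\,b_l^{2r-1}\bigr)_{r,l=1}^k$. Up to nonzero factors in the rows and columns, this is the Vandermonde matrix of $b_1^2,\ldots,b_k^2$.
\end{proof}

\section{The exponent $3k/2$}

Kuperberg \cite{Kup} writes each coordinate of a point of the cube as a sum $\sum b_l\eps_l$ and takes all the signs from one array. This cannot be done for the Gaussian measure, since the coefficient of $z^4$ in $L_b$ is negative. In this section we let the numbers $b_l$ depend on a second family of signs, for which half the strength is enough.

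\begin{defn}
A switched sum is a random variable $\sum_l b_l(\xi)\,\eps_l$, where $\xi,\eps_1,\eps_2,\ldots$ are independent uniform signs and the $b_l$ are finitely many real functions on $\{-1,1\}$.
\end{defn}

\begin{lemma}
There is a finite sum $Y$ of independent switched sums such that $\E\,e^{zY}\equiv e^{z^2/2}$.
\end{lemma}

\begin{proof}
For a finite sum $Y$ of independent switched sums, let $c_r(Y)$ be the coefficient of $z^{2r}$ in the even function $\log\E\,e^{zY}$. Let $\mathcal K\subset\R^{k-1}$ be the set of all vectors $(c_2(Y),\ldots,c_k(Y))$ with $Y\ne0$. It is enough to show that $0\in\mathcal K$, for then we can scale $Y$ to have variance $1$. The set $\mathcal K$ is closed under addition, and by Lemma 2.3(i) it contains an open ball $U$.

First we show that $c_r(Y)$ takes both signs for each $r=2,\ldots,k$. The coefficients of $z^2,\ldots,z^{2k}$ in the differences $L_b-L_{b'}$, with $b,b'$ of any lengths, form a subgroup of $\R^k$. It has nonempty interior, so it is $\R^k$. Hence each even polynomial $F$ with $F(0)=0$ satisfies $F\equiv L_b-L_{b'}$ for some $b,b'$. Let $Z$ be the switched sum whose coefficients are $M$ copies of $b$ when $\xi=1$ and $M$ copies of $b'$ when $\xi=-1$, padded with zeros. Then
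$$
\log\E\,e^{zZ}=\log\frac{e^{ML_b}+e^{ML_{b'}}}{2}
\equiv\frac M2\,(L_b+L_{b'})+\log\cosh\frac{MF}{2}.
$$
Take $F=z^r$ for even $r$, and $F=z^{r-1}\pm z^{r+1}$ for odd $r$. In both cases $F^4$ vanishes to order greater than $2r$. So, as $M\to\infty$,
$$
c_r(Z)=\frac{M^2}{8}+O(M)\quad(r\mbox{ even}),\qquad
c_r(Z)=\pm\frac{M^2}{4}+O(M)\quad(r\mbox{ odd}).
$$
For even $r$ a single sign gives the negative value $\alpha_r$.

Now let $\phi=\sum_{j=2}^r\phi_jc_j$ be a linear functional with $\phi_r\ne0$. Choose $Y$ with $\phi_rc_r(Y)<0$. Since $c_j(uY)=u^{2j}c_j(Y)$, the value of $\phi$ at $uY$ is negative for large $u$. So no nonzero linear functional is nonnegative on $\mathcal K$, and the convex cone generated by $\mathcal K$ is $\R^{k-1}$.

In particular, there are $y_i\in\mathcal K$ and $\rho_i\ge0$ with $y:=-\sum\rho_iy_i\in U$. As $U$ is open, we may take the $\rho_i$ rational, with a common denominator $q$. Then $0=qy+\sum(q\rho_i)\,y_i\in\mathcal K$.
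\end{proof}

\begin{theorem}
$N(n,2k+1)\le C_k\,n^{\lfloor3k/2\rfloor}$.
\end{theorem}

\begin{proof}
Let the coordinates of $X\in\R^n$ be independent copies of the variable $Y$ from Lemma 3.1. Then $\E\,e^{\langle X,v\rangle}\equiv e^{|v|^2/2}$. The vector $X$ is a function of at most $C_kn$ signs $\eps$ and at most $C_kn$ signs $\xi$. We now draw $\eps$ from a multiset of strength $2k+1$ and, independently, $\xi$ from a multiset of strength $2\lfloor k/2\rfloor+1\ge k$.

This does not change the moments of $X$ of degree at most $2k+1$. Indeed, such a moment is a sum of expectations of products of at most $2k+1$ factors of the form $b_l(\xi)\,\eps_l$. If some sign $\eps_l$ occurs an odd number of times in a product, then the expectation is zero before and after the change. Otherwise the product contains at most $k$ different signs $\eps_l$, all to even powers. It is then a function of at most $k$ of the signs $\xi$, so its expectation is again unchanged.

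By Lemma 2.2 the new vector takes at most $C_k\,n^{k+\lfloor k/2\rfloor}$ values. It remains to apply Lemma 2.1.
\end{proof}

For $t=7,9,11,13$ this gives the exponents $4,6,7,9$ in place of $5,7,9,11$.

\section{The exponent $4k/3$}

We now use only signs of the first kind, and correct the moments by means of the weights. We project a cube of dimension about $n^{4/3}$ to $\R^n$. The resulting distributions contain a curve with a parameter $\tau$ close to $1$. Their moments are polynomials in $\tau$, and the values of these polynomials at $\tau=0$ are the Gaussian moments. Extrapolation to $\tau=0$ from values alone would give negative weights. Instead we use derivatives in $\tau$, and we realize each derivative by a small change of the weights. This change has degree at most $6$ in the signs, whatever $k$ is.

\medskip
\noindent{\bf 4.1. The projection.}

\begin{lemma}
Let $s\ge1$ be an integer and $m=ns$. There are $a_1,\ldots,a_m\in\R^n$ such that
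$$
\sum_{j=1}^m a_ja_j^T=I_n,\qquad |a_j|^2=\frac1s,\qquad
\sum_{i,j=1}^m\langle a_i,a_j\rangle^4\le\frac n{s^3}+\frac3{s^2}.
$$
\end{lemma}

\begin{proof}
Take $s$ independent uniformly random orthonormal bases, and divide all their vectors by $\sqrt s$. The first two conditions hold. Pairs from the same basis contribute $n/s^3$ to the last sum. For independent uniform unit vectors $u,u'$ we have $\E\langle u,u'\rangle^4=3/(n(n+2))$. So the expected contribution of the other pairs is at most $3/s^2$.
\end{proof}

\noindent{\bf 4.2. A curve of distributions.}
Fix $b(1)\in\R^k$ with distinct positive entries and $6\,|b(1)|^2=1$. Define $c_2,\ldots,c_k$ by $6L_{b(1)}(z)\equiv z^2/2+\sum_{r=2}^kc_rz^{2r}$. By Lemma 2.3(i), for each $\tau$ near $1$ there is $b(\tau)\in\R^k$ with distinct positive entries such that
$$
6\,L_{b(\tau)}(z)\equiv\frac{z^2}2+\tau\sum_{r=2}^kc_rz^{2r}.
$$
We fix $k$ distinct such values $\tau_1,\ldots,\tau_k$. These choices do not depend on $n$ or $s$.

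Take $a_1,\ldots,a_m$ from Lemma 4.1. Let $\eps=(\eps_{g,j,l})$ be a family of $6mk$ independent uniform signs, where $1\le g\le6$, $1\le j\le m$ and $1\le l\le k$. Put
$$
X_\tau(\eps):=\sum_{g,j,l}b_l(\tau)\,\eps_{g,j,l}\,a_j,\qquad
K(v):=\sum_{r=2}^kc_r\sum_{j=1}^m\langle a_j,v\rangle^{2r}.
$$
Since $\sum_j\langle a_j,v\rangle^2=|v|^2$, we have
$$
\E\,e^{\langle X_\tau,v\rangle}=\exp\Bigl(6\sum_jL_{b(\tau)}(\langle a_j,v\rangle)\Bigr)
\equiv e^{|v|^2/2+\tau K(v)}. \eqno(4.1)
$$

\begin{lemma}
There are real numbers $\lambda_1,\ldots,\lambda_k$, depending only on $k$, such that
$$
\frac1k\sum_{i=1}^k\bigl(1+\lambda_iK(v)\bigr)\,e^{|v|^2/2+\tau_iK(v)}\equiv e^{|v|^2/2}.
$$
\end{lemma}

\begin{proof}
Let $\varphi$ be a polynomial of degree at most $k$ in one variable. The number $k\varphi(0)-\sum_i\varphi(\tau_i)$ is a linear function of $\varphi'$, and $\varphi'$ is determined by its values at $\tau_1,\ldots,\tau_k$. So there are numbers $\lambda_i$, depending only on $\tau_1,\ldots,\tau_k$, for which
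$$
\varphi(0)=\frac1k\sum_{i=1}^k\bigl(\varphi(\tau_i)+\lambda_i\varphi'(\tau_i)\bigr).
$$
The polynomial $K$ has no terms of degree less than $4$. Hence each Taylor coefficient of $e^{|v|^2/2+\tau K(v)}$ of degree at most $2k+1$ in $v$ is a polynomial in $\tau$ of degree at most $k/2$. We apply the last formula to these polynomials.
\end{proof}

\noindent{\bf 4.3. The derivative as a weight.} The next lemma is the main step.

\begin{lemma}
Let $\tau\in\{\tau_1,\ldots,\tau_k\}$. There is a polynomial $h(\eps)$ of degree at most $6$ such that
$$
\E\bigl[h\,e^{\langle X_\tau,v\rangle}\bigr]\equiv K(v)\,e^{|v|^2/2+\tau K(v)}, \eqno(4.2)
$$
and for all $p\ge2$
$$
\|h\|_p\le C_k\left(\frac{p^2\sqrt n}{s^{3/2}}+\frac{p^2}{s}+\frac{p^3\sqrt n}{s^2}\right). \eqno(4.3)
$$
\end{lemma}

\begin{proof}
Write $b=b(\tau)$. By Lemma 2.3(ii) there are $\gamma,\delta\in\R^k$, independent of $n$ and $s$, with
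$$
\sum_l\gamma_l\tanh(b_lz)=z+O(z^{2k+1}),
$$
$$
\sum_l\delta_l\tanh(b_lz)=\sum_{r=3}^kc_rz^{2r-5}+O(z^{2k+1}).
$$
(If $k=2$, then $\delta=0$.) Define random vectors $S_1,\ldots,S_5\in\R^n$ and random numbers $\theta_1,\ldots,\theta_m$ by
$$
S_g:=\sum_{j,l}\gamma_l\,\eps_{g,j,l}\,a_j,\qquad \theta_j:=\sum_l\delta_l\,\eps_{6,j,l}.
$$
Let $h:=A+B$, where
$$
A:=c_2\sum_{j=1}^m\,\prod_{g=1}^4\langle a_j,S_g\rangle,\qquad
B:=\sum_{j=1}^m\theta_j\prod_{g=1}^5\langle a_j,S_g\rangle .
$$
In each product the factors are linear forms in disjoint sets of signs. Therefore $A$ and $B$ are multilinear, of degrees at most $4$ and $6$.

Let us prove $(4.2)$. For one uniform sign $\eps_0$ we have $\E[\eps_0e^{y\eps_0}]=\tanh y\cdot\E\,e^{y\eps_0}$. Put $z_j=\langle a_j,v\rangle$. By independence and multilinearity,
$$
\E\bigl[h\,e^{\langle X_\tau,v\rangle}\bigr]=\tilde h(v)\,\E\,e^{\langle X_\tau,v\rangle},
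$$
where $\tilde h(v)$ is obtained from $h$ by substituting $\tanh(b_lz_j)$ for $\eps_{g,j,l}$. As $v\to0$, this substitution turns $S_g$ into
$$
\sum_jz_ja_j+O(|v|^{2k+1})=v+O(|v|^{2k+1}),
$$
and it turns $\theta_j$ into $\sum_{r=3}^kc_rz_j^{2r-5}+O(|v|^{2k+1})$. Hence
$$
\tilde h(v)=c_2\sum_jz_j^4+\sum_j\sum_{r=3}^kc_rz_j^{2r}+O(|v|^{2k+4})\equiv K(v).
$$
Together with $(4.1)$ this gives $(4.2)$.

Now we prove $(4.3)$. The vectors $S_1,\ldots,S_5$ are independent, and
$$
\E\,S_gS_g^T=|\gamma|^2\sum_ja_ja_j^T=|\gamma|^2I_n .
$$
So by Lemma 4.1
$$
\E A^2=c_2^2\,|\gamma|^8\sum_{i,j}\langle a_i,a_j\rangle^4\le C_k\Bigl(\frac n{s^3}+\frac1{s^2}\Bigr).
$$
The numbers $\theta_j$ have mean zero and variance $|\delta|^2$. They are independent of each other and of $S_1,\ldots,S_5$. Therefore
$$
\E B^2=|\delta|^2\,|\gamma|^{10}\sum_j|a_j|^{10}\le C_k\,\frac n{s^4}.
$$
Applying $(2.1)$ to $A$ and to $B$, we obtain $(4.3)$.
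\end{proof}

\noindent{\bf Remark 4.1.} The polynomial $A$ plays the part of the first term of an Edgeworth expansion, and Lemma 4.2 is a form of Richardson extrapolation. Those classical devices give approximations. The vectors $S_g$ act as multiplication by $v$ up to the order that we need, and this makes our formula exact.

\medskip
\noindent{\bf 4.4. The main theorem.}

\begin{theorem}
For all $k\ge2$ and $n\ge2$ we have
$$
N(n,2k+1)\le C_k\,(n\log n)^{4k/3+4}.
$$
\end{theorem}

\begin{proof}
Put
$$
p=\log n,\qquad s=\bigl\lceil R\,n^{1/3}(\log n)^{4/3}\bigr\rceil ,
$$
where the constant $R=R(k)$ will be chosen below. By $(1.1)$ we may assume that $n$ is large in terms of $k$ and $R$. Let $h_i$ be the polynomial from Lemma 4.3 for $\tau=\tau_i$. The first term in the brackets in $(4.3)$ is at most $R^{-3/2}$, and the other two tend to zero as $n\to\infty$. So $\|h_i\|_p\le C_kR^{-3/2}$, where $C_k$ does not depend on $R$.

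By Lemma 2.2 with $d=k+3$, there is a multiset $\mathcal C\subset\{-1,1\}^{6mk}$ of strength $2k+7$ with
$$
|\mathcal C|\le2\,(12kns)^{k+3}\le n^{2k+6}. \eqno(4.4)
$$
For a uniformly random vector of signs $\zeta$ we have
$$
\E\sum_{\eps\in\mathcal C}|h_i(\zeta\eps)|^p=|\mathcal C|\;\|h_i\|_p^p .
$$
Hence for each $i$ there is a translate $\mathcal C_i=\zeta_i\,\mathcal C$ on which
$$
\max_{\eps\in\mathcal C_i}|h_i(\eps)|\le|\mathcal C|^{1/p}\,\|h_i\|_p\le e^{2k+6}\,C_k\,R^{-3/2}.
$$
We choose $R$ so large that the right side, multiplied by $\max_i|\lambda_i|$, is at most $1/2$.

For $i=1,\ldots,k$ and $\eps\in\mathcal C_i$, give the point $X_{\tau_i}(\eps)$ the weight
$$
\pi(i,\eps):=\frac{1+\lambda_ih_i(\eps)}{k\,|\mathcal C|}\ \ge\ \frac1{2k\,|\mathcal C|}.
$$
Let $f$ be a polynomial on $\R^n$ of degree at most $2k+1$. Then $(1+\lambda_ih_i)\,f(X_{\tau_i})$ has degree at most $2k+7$ in $\eps$. So its mean over $\mathcal C_i$ equals its expectation for independent signs. Using $(4.1)$, $(4.2)$ and Lemma 4.2, we get
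\begin{align*}
\sum_{i=1}^k\sum_{\eps\in\mathcal C_i}\pi(i,\eps)\,e^{\langle X_{\tau_i}(\eps),v\rangle}
&\equiv\frac1k\sum_{i=1}^k\E\bigl[(1+\lambda_ih_i)\,e^{\langle X_{\tau_i},v\rangle}\bigr]\\
&\equiv\frac1k\sum_{i=1}^k\bigl(1+\lambda_iK(v)\bigr)\,e^{|v|^2/2+\tau_iK(v)}
\ \equiv\ e^{|v|^2/2}.
\end{align*}
At $v=0$ this says that the weights have sum $1$. Thus they define a random vector as in Lemma 2.1, with at most $k\,|\mathcal C|$ values. Finally, $ns\le C_k(n\log n)^{4/3}$, so $(4.4)$ gives $k\,|\mathcal C|\le C_k(n\log n)^{4(k+3)/3}$.
\end{proof}

The bound of Theorem 4.1 has smaller order than that of Theorem 3.1 for all $k\ge28$.

\section{Applications}

In this section $B(n,k)$ denotes the minimum in $(1.2)$. Let $(p_i,w_i)$, $1\le i\le N$, be a weighted $(2k+1)$-design in $\Sp^{n-1}$ with $N\le C_kB(n,k)$.

\begin{cor}
The form $(v_1^2+\ldots+v_n^2)^k$ is a sum of $N\le C_kB(n,k)$ $\,2k$-th powers of real linear forms. Equivalently, $\ell_2^n$ is isometric to a subspace of $\ell_{2k}^N$.
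\end{cor}

\begin{proof}
We have $\sum_iw_i\langle p_i,v\rangle^{2k}=c\,|v|^{2k}$ with $c>0$. Take the linear forms $(w_i/c)^{1/(2k)}\langle p_i,v\rangle$.
\end{proof}

\begin{cor}
Every rotation invariant probability measure on $\R^n$ with finite moments has a positive cubature formula of degree $2k+1$ with at most $C_kB(n,k)$ points. The space $\mathbb{CP}^{n-1}$ has a weighted projective $k$-design with at most $C_kB(n,k)$ points.
\end{cor}

\begin{proof}
The distribution of $|x|^2$ has a positive quadrature formula of degree $k$ with at most $k+1$ nodes in $[0,\infty)$. Put a copy of the design on each of the corresponding spheres. This proves the first statement. A projective $k$-design is a formula that is exact for the forms of bidegree $(k,k)$ in $(z,\bar z)$ on the unit sphere of $\mathbb C^n$. So any weighted $2k$-design in $\Sp^{2n-1}$ gives one.
\end{proof}

Let $0\le\nu\le n-2$, and write $x=(x',x'')\in\R^{\nu}\times\R^{n-\nu}$. For unit vectors $x,y$, the multivariate Gegenbauer polynomial of \cite{Mus} is the positive definite kernel
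$$
G_r^{(n,\nu)}(x,y)=|x''|^r\,|y''|^r\,G_r^{(n-\nu)}\!\left(\frac{\langle x'',y''\rangle}{|x''|\,|y''|}\right).
$$

\begin{cor}
Let $r\ge1$, and let $g$ be a polynomial on $\R^\nu$ with $r+\deg g\le2k+1$. Then the vector $\bigl(w_i\,g(p_i')\bigr)_{i=1}^N$ lies in the kernel of the matrix $\bigl(G_r^{(n,\nu)}(p_i,p_j)\bigr)$.
\end{cor}

\begin{proof}
For fixed $y$, the kernel is a harmonic form of degree $r$ in $x''$. So $g(x')\,G_r^{(n,\nu)}(x,y)$ has degree at most $2k+1$ in $x$. Its mean is zero on each section $x'=\mbox{const}$ of the sphere, and hence on the whole sphere.
\end{proof}

Thus $C_kB(n,k)$ points are enough to give equality in all these semidefinite constraints at once, for every $\nu$ and every orthonormal basis.

\section{The limit of the method}

The measure built in Theorem 4.1 dominates a fixed multiple of the distribution of a sum $\sum\eps_ja_j$. We show that this property already forces the number of signs to be at least of order $n^{4/3}$.

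\begin{prop}
Let $a_1,\ldots,a_m\in\R^n$ be any vectors with $\sum_ja_ja_j^T=I_n$. Let $\mu_0$ be the distribution of $\sum_j\eps_ja_j$, where $\eps$ is drawn from a multiset of strength $4$. Suppose that a probability measure $\mu$ has the standard Gaussian moments up to degree $8$, and that $\mu\ge c\,\mu_0$ for some $c>0$. Then $m\ge(c/6)^{1/3}\,n^{4/3}$.
\end{prop}

\begin{proof}
Put $T=\sum_{i,j}\langle a_i,a_j\rangle^4$ and
$$
H(x)=\sum_j\bigl(\langle a_j,x\rangle^4-6\,|a_j|^2\langle a_j,x\rangle^2+3\,|a_j|^4\bigr).
$$
We have $\int\langle x,v\rangle^2d\mu_0=|v|^2$ and $\int\langle x,v\rangle^4d\mu_0=3|v|^4-2\sum_i\langle a_i,v\rangle^4$. Therefore $\int H\,d\mu_0=-2T$. The summands of $H$ are Hermite polynomials of degree $4$, and their Gaussian inner products are $24\langle a_i,a_j\rangle^4$. Hence
$$
24\,T=\int H^2\,d\mu\ge c\int H^2\,d\mu_0\ge4c\,T^2 ,
$$
so that $T\le6/c$. On the other hand, $\sum_j|a_j|^2=n$ gives $T\ge\sum_j|a_j|^8\ge n^4/m^3$.
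\end{proof}

An array of strength $2k$ on $m$ signs has at least $\binom mk$ different rows, because the products of $k$ distinct signs are orthogonal on it. So for $k\ge4$, no choice of the projection or of the array can bring the size of the array in Section 4 below the order $n^{4k/3}$.

It remains open whether $N(n,2k+1)$ has order $n^k$. In the first unsettled case, $t=7$, the order now lies between $n^3$ and $n^4$. We also do not know whether $(1.2)$ holds for spherical designs with equal weights.

\end{document}
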